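\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{birkhoff}{Theorem (Birkhoff)}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\jC}{\mathscr C}
\newcommand{\jD}{\mathscr D}
\newcommand{\hC}{\widehat{\mathscr C}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\bott}{\partial_\bullet}
\newcommand{\topp}{\partial^\bullet}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Dom}{Dom}
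\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of diffusion along chains of cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gidea and Marco proved that a Hamiltonian system on $\A^3$ with a $\delta$-good chain of invariant cylinders has an orbit which passes $\delta$-close to every essential torus of the chain. We give a short proof of this theorem, using only a part of its hypotheses.

We follow an open set of initial conditions and record the points of the cylinders whose unstable leaves lie in the closure of its forward orbit. The interior of this set is preserved by the inner and the homoclinic dynamics, and one application of the Birkhoff theorem shows that no invariant circle can stop it. Pseudo-orbits, Birkhoff zones and the geometry of splitting arcs play no role. The form of the Birkhoff theorem that we use is proved in an appendix.
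\end{abstract}

\maketitle

\section{Introduction and main result}

\paraga In the geometric approach to Arnold diffusion on $\A^3=\T^3\times\R^3$, one first finds a chain of $3$-dimensional invariant cylinders in an energy level, and then looks for orbits which travel along it (see \cite{Mar}). Gidea and Marco \cite{GM} carried out the second step in an abstract setting. Their cylinders need not be normally hyperbolic, the return maps inside them are only tilt maps, and the homoclinic maps are only locally defined.

The definitions are recalled in Section~\ref{sec:setting}. A regular value of a Hamiltonian is {\em completely regular} when the flow is complete on the corresponding level. An orbit is {\em $\delta$-admissible} for a chain when it meets the $\delta$-neighborhood of each essential subtorus of each cylinder. The purpose of this paper is to give a simpler proof of the main theorem of \cite{GM}.

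\begin{thm}[Gidea--Marco]\label{thm:main}
Suppose that $H:\A^3\to\R$ is of class $C^2$, that $\mathbf e$ is a completely regular value of $H$, and that $\delta>0$. Every $\delta$-good chain of cylinders in $H^{-1}(\mathbf e)$ has a $\delta$-admissible orbit.
\end{thm}

\paraga The proof in \cite{GM} extends a method of Moeckel \cite{Mo}, also developed in \cite{LC07,NP,GT}. The points of a section which can be reached by the return map, its inverse and the homoclinic maps form an open set. If this set does not reach the top of the section, the Birkhoff theorem provides an invariant circle which bounds it, and one has to show that the set meets a ``splitting arc'' attached to that circle from below.

In \cite{GM} the circle either bounds a Birkhoff zone or is accumulated from below by other circles. The first case is subdivided according to whether the arc leaves to the right, to the left or vertically, and requires triangular domains, a connecting lemma and several results on tilted arcs. The inverse map is then eliminated by a symmetrization lemma, and the resulting pseudo-orbits are shadowed by a backward induction on balls. A second, algorithmic proof in \cite{GM} relies on the same tools.

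\paraga Our proof has two parts. {\bf Theorem~\ref{thm:section}} is two-dimensional. We apply the Birkhoff theorem to a component of the complement of the reachable set, whereas \cite{GM} first takes the closure of that set. Taking the closure erases arcs. If one does not take it, a splitting arc which is not reached is itself a part of the barrier, and hangs below the invariant circle. The Birkhoff theorem forbids this, so there are no cases to distinguish.

{\bf Theorem~\ref{thm:leaves}} replaces the pseudo-orbits, their symmetrization and their shadowing. To a positively invariant open subset $O$ of the energy level we attach the interior $R(O)$ of the set of points of a cylinder whose unstable leaves lie in $\ov O$. This set satisfies the assumptions of Theorem~\ref{thm:section}. Moreover, it keeps its points in a given open set $N$ when $O$ is cut down to the orbits which have visited $N$. Finitely many such cuts prove Theorem~\ref{thm:main}.

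\paraga Several of the ideas are borrowed. The identification of the barrier with an invariant circle is due to Moeckel. The propagation of the inclusion $W^-\subset\ov O$ by a $\lambda$-lemma is Arnold's obstruction argument \cite{Ar}, see also \cite{DLS}; we use it for the leaves of points rather than for the whiskers of tori. Poincar\'e recurrence is combined with homoclinic maps in \cite{NP,GT,GLS}, as well as in \cite{GM}. What we add is the choice of the barrier in Theorem~\ref{thm:section} and the use of the sets $R(O)$. The argument is not constructive, and we do not recover the algorithmic results of \cite[Section~5]{GM}.

\paraga Section~\ref{sec:setting} lists the hypotheses. Theorem~\ref{thm:section} is proved in Section~\ref{sec:section}, and Theorems~\ref{thm:leaves} and~\ref{thm:main} in Section~\ref{sec:leaves}. The Birkhoff theorem is classical, but the version quoted in \cite{GM} assumes that the invariant domain is the interior of its closure, and it matters here that this assumption is superfluous. We therefore give a complete proof in Appendix~\ref{app}. No result of \cite{GM} is used.

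\section{The setting: cylinders, sections and chains}\label{sec:setting}

We write $M=H^{-1}(\mathbf e)$, we let $\Phi^t$ be the Hamiltonian flow on $M$, and we let $d$ be the usual distance of $\A^3$. From the definitions of \cite[Section~2]{GM} we extract the properties (T1)--(T3), (G1)--(G3) and (C) below. The proof applies to any chain which has them.

\subsection{Tame cylinders}
A {\em tame cylinder} $\jC\subset M$ is an invariant $C^1$ submanifold diffeomorphic to $\T^2\times[0,1]$. It lies in the interior of a larger invariant cylinder $\hC\subset M$, its {\em continuation}. The latter has a $4$-dimensional center-stable manifold $W^+(\hC)$, foliated by stable leaves $W^+(x)$, $x\in\hC$. Through each $x\in\hC$ there also passes an unstable leaf $W^-(x)$, which is an immersed $C^1$ curve. The following properties hold.

\begin{itemize}
\item[(T1)] One has $\Phi^t(W^-(x))=W^-(\Phi^tx)$ for all $t\in\R$, and there is a continuous map $J:\hC\times\,]-1,1[\,\to M$ such that
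\[
W^-(x)=\big\{\Phi^t\big(J(\Phi^{-t}x,s)\big)\ \big|\ t\geq0,\ |s|<1\big\}.
\]
\item[(T2)] If $w\in W^-(x)$, then $d(\Phi^{-t}w,\Phi^{-t}x)\to0$ as $t\to+\infty$.
\item[(T3)] ($\lambda$-property.) If a $C^1$ arc $\Delta\subset M$ crosses $W^+(\hC)$ transversely in $M$ at a point of $W^+(x)$, then for each $s\in\,]-1,1[$
\[
d\big(J(\Phi^tx,s),\Phi^t(\Delta)\big)\longrightarrow0\qquad(t\to+\infty).
\]
\end{itemize}

\subsection{Tilt sections}
Let $\bA=\T\times[\widehat a,\widehat b]$, with coordinates $(\theta,r)$. Angles of vectors are counted counterclockwise from $\partial_r$. Let $\ph$ be an orientation-preserving $C^1$ diffeomorphism of $\bA$ which preserves each boundary circle. The angle of $D\ph(z)\partial_r$ has a unique continuous determination on $\bA$ with values in $]-\pi/2,\pi/2[$ on the lower boundary. One says that $\ph$ is a {\em tilt map} if this determination is everywhere negative (tilt to the right) or everywhere positive (tilt to the left). It is {\em area-preserving} if it preserves a finite Borel measure which is positive on nonempty open sets.

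If $\Ga\subset\bA$ is the graph of a continuous function on $\T$, we denote by $\Ga^+$ and $\Ga^-$ the sets of points strictly above and strictly below $\Ga$. Graphs are ordered as the corresponding functions. The following form of the Birkhoff theorem (see \cite{Bi,He,Ma}) is proved in Appendix~\ref{app}.

\begin{birkhoff}
Let $\ph$ be an area-preserving tilt map of $\bA$. Let $X=\ph(X)$ be a compact connected set which contains the upper boundary of $\bA$ and misses the lower one. Then there is an invariant Lipschitz graph $\Ga\subset X$ such that $\Ga^-$ is the component of $\bA\setminus X$ containing the lower boundary.
\end{birkhoff}

The flow on $\hC$ is assumed to have a global Poincar\'e section $\hS$, identified with $\bA$ by a $C^1$ embedding, such that $\Sigma=\hS\cap\jC=\T\times[a,b]$ with $\widehat a<a<b<\widehat b$. We set $\bott\Sigma=\T\times\{a\}$ and $\topp\Sigma=\T\times\{b\}$. Let $\ph$ be the return map of $\hS$, and let $\Ess(\Sigma)$ be the set of its essential invariant circles contained in $\Sigma$. The assumptions on $\ph$ are the following.\footnote{Preservation of the orientation is not stated in \cite{GM}. It follows from the minimality in (G2).}

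\begin{itemize}
\item[(G1)] $\ph$ is an area-preserving tilt map.
\item[(G2)] No circle of $\Ess(\Sigma)$ contains a periodic point, and $\ph$ is minimal on $\topp\Sigma$.
\end{itemize}

Each circle of $\Ess(\Sigma)$ is a Lipschitz graph, by the Birkhoff theorem applied to the closed region above it. An {\em essential subtorus} of $\jC$ is an invariant torus in $\jC$ whose intersection with $\Sigma$ is an essential circle. It therefore contains an element of $\Ess(\Sigma)$, and it will be enough to approach these circles. We need one standard fact.

\begin{lemma}\label{lem:disjoint}
Distinct circles of $\Ess(\Sigma)$ are disjoint. In particular, $\Ess(\Sigma)$ is totally ordered.
\end{lemma}

\begin{proof}
Suppose that $\Ga_1\neq\Ga_2$ intersect. The nonempty open set $(\Ga_1^+\cap\Ga_2^-)\cup(\Ga_1^-\cap\Ga_2^+)$ is invariant, so by preservation of the area one of its components is periodic. The closure of this component meets $\Ga_1\cap\Ga_2$ in one or two points. These points are periodic, contrary to (G2).
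\end{proof}

\subsection{Connecting maps, good cylinders and good chains}
The homoclinic, heteroclinic and transition maps of \cite{GM} can be treated together. Let $\jC$ and $\jC'$ be two cylinders as above, possibly equal. A {\em connecting map} from $\jC$ to $\jC'$ is a map $\psi$ from an open subset of $\hS$ to $\hS'$, of the form
\[
\psi(x)=S\big(\Phi^{\tau(x)}x\big),\qquad \tau(x)\in\R,
\]
where $S$ is a homeomorphism from an open subset of $\hC$ onto an open subset of $\hC'$ which satisfies one of the following conditions.

\begin{itemize}
\item[(S1)] For all $y$ in a dense open subset of $\Dom S$, the leaf $W^-(y)$ crosses $W^+(\hC')$ transversely in $M$ at a point of $W^+(S(y))$.
\item[(S2)] $S$ is the identity on an open set common to $\hC$ and $\hC'$, on which the two cylinders have the same unstable leaves.
\end{itemize}

Homoclinic and heteroclinic maps satisfy (S1), since an open set of full measure is dense. Transition maps, which join adjacent pieces of one tame cylinder, satisfy (S2). We write $\psi(B)$ for $\psi(B\cap\Dom\psi)$.

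\begin{Def}
The cylinder $\jC$ is {\em good} if, in addition, it carries a family $(\psi_i)_{i\in I}$ of connecting maps from $\jC$ to itself with the following property.
\begin{itemize}
\item[(G3)] Each $\Ga\in\Ess(\Sigma)$ has a {\em splitting arc}, that is, an arc $\zeta:[0,1]\to\hS$ such that, for some $i\in I$,
\[
\zeta(0)\in\Ga,\qquad \zeta(]0,1])\subset\Ga^-\cap\Dom\psi_i,\qquad \psi_i\big(\zeta(]0,1])\big)\subset\Ga.
\]
\end{itemize}
\end{Def}

\begin{Def}
A {\em $\delta$-good chain} is a sequence $(\jC_k)_{1\leq k\leq k_*}$ of good cylinders in $M$, with connecting maps $\psi_{k\to k+1}$ from $\jC_k$ to $\jC_{k+1}$, such that for $k<k_*$:
\begin{itemize}
\item[(C)] for each open neighborhood $V$ of $\topp\Sigma_k$ in $\hS_k$, the set $\psi_{k\to k+1}(V)$ meets a circle of $\Ess(\Sigma_{k+1})$ contained in the open $\delta$-neighborhood of $\bott\Sigma_{k+1}$ in $\hS_{k+1}$.
\end{itemize}
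\end{Def}

\begin{rem}
The neighborhood in (C) refers to the induced distance on the section, which we understand as the infimum of the lengths of paths in the section. This convention is used once, to see that the circle in (C) is $\delta$-close to the circles below it. The argument of \cite{GM} needs this fact too, since it also enters the section at that circle and only moves upward.
\end{rem}

\begin{rem}
Several further assumptions of \cite{GM} are not needed. Among them are the $\delta$-boundedness of the homoclinic correspondences, the accumulation of the boundaries by minimal circles, the minimality of the circle in (C), and the monotonicity of distances along the local leaves.
\end{rem}

\section{Invariant open sets in the section of a good cylinder}\label{sec:section}

This section contains the whole two-dimensional part of the argument.

\begin{thm}\label{thm:section}
Let $\jC$ be a good cylinder. Let $R$ be an open subset of $\hS$ such that $\ph(R)=R$ and $\psi_i(R)\subset R$ for all $i\in I$. If $R$ meets a circle $\Ga_0\in\Ess(\Sigma)$, then it meets every circle $\Ga_1\in\Ess(\Sigma)$ with $\Ga_1\geq\Ga_0$.
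\end{thm}

\begin{proof}
Suppose that $R\cap\Ga_1=\varnothing$. The set
\[
Y=\big(\ov{\Ga_0^+}\setminus R\big)\cup\ov{\Ga_1^+}
\]
is compact and invariant, and so is its connected component $X$ which contains $\ov{\Ga_1^+}$. The Birkhoff theorem gives an invariant graph $\Ga$ such that
\[
\Ga\subset X,\qquad \Ga^-\cap X=\varnothing.
\]
These two relations imply $\Ga_0\leq\Ga\leq\Ga_1$, so $\Ga\in\Ess(\Sigma)$. The points of $Y$ on or below $\Ga_1$ are not in $R$, hence $\Ga\cap R=\varnothing$. In particular $\Ga\neq\Ga_0$, and $\Ga\subset\Ga_0^+$ by Lemma~\ref{lem:disjoint}.

Take a splitting arc $\zeta$ for $\Ga$, and shorten it so that it lies in $\Ga_0^+$. The map $\psi_i$ of (G3) sends $R$ into $R$, and it sends $\zeta(]0,1])$ into $\Ga$, which misses $R$. Therefore $\zeta$ misses $R$. Its image is thus a connected subset of $Y$ containing the point $\zeta(0)$ of $X$, so it lies in $X$. This is impossible, since $\zeta(1)\in\Ga^-$.
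\end{proof}

\section{Unstable leaves and proof of Theorem~\ref{thm:main}}\label{sec:leaves}

\subsection{The sets $R(O)$}
A {\em forward set} is an open subset $O$ of $M$ such that $\Phi^t(O)\subset O$ for $t\geq0$. Its closure is then positively invariant as well. For an open set $N\subset M$, we denote by $[N]=\bigcup_{t\geq0}\Phi^t(N)$ the forward set it generates. Given a good cylinder $\jC$ and a forward set $O$, we put
\[
K(O)=\big\{x\in\hC\ \big|\ W^-(x)\subset\ov O\big\},\qquad R(O)=\text{the interior of $K(O)$ in $\hC$}.
\]
The corresponding sets for $\jC'$ or $\jC_k$ carry a prime or an index $k$.

\begin{thm}\label{thm:leaves}
For every forward set $O$ the following properties hold.
\begin{itemize}
\item[(i)] $\Phi^t(R(O))=R(O)$ for all $t\in\R$.
\item[(ii)] $\psi(R(O))\subset R'(O)$ for every connecting map $\psi$ from $\jC$ to $\jC'$.
\item[(iii)] $R(O)\cap N\subset R([O\cap N])$ for every open set $N\subset M$.
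\end{itemize}
\end{thm}

\begin{proof}
By (T1), the set $K(O)$ is closed and positively invariant. Call a point {\em recurrent} if it is both positively and negatively recurrent for the flow. Recurrent points are dense in $\hC$, by the Poincar\'e theorem applied to $\ph$. Hence, to prove that an open subset of $\hC$ lies in $R(O)$, it suffices to show that its recurrent points lie in $K(O)$. We use this remark three times.

\smallskip
(i) Let $t\in\R$, and let $x\in\Phi^t(R(O))$ be recurrent. The orbit of $x$ eventually stays in the closed set $K(O)$, so $x\in K(O)$. Thus $\Phi^t(R(O))\subset R(O)$ for all $t\in\R$, which gives (i).

\smallskip
(ii) By (i), it is enough to prove that the open set $S(R(O))$ lies in $R'(O)$. This is clear in case (S2). In case (S1), let $x=S(y)$ be recurrent, where $y\in R(O)$ belongs to the dense open set of (S1). Such points $x$ are dense in $S(R(O))$, so it suffices to show that $x\in K'(O)$.

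The leaf $W^-(y)$ contains an arc $\Delta$ which crosses $W^+(\hC')$ transversely at a point of $W^+(x)$, and $\Phi^t(\Delta)\subset\ov O$ for $t\geq0$. By (T3) for $\hC'$ and the continuity of its map $J$, we get $J(z,s)\in\ov O$ for every $s$ and every $z$ in the $\omega$-limit set of $x$. This limit set contains the whole orbit of $x$, so $W^-(x)\subset\ov O$ by (T1).

\smallskip
(iii) Set $O_N=[O\cap N]$. Since $N$ is open, $\ov O\cap N\subset\ov{O_N}$. Let $x\in R(O)\cap N$ be recurrent and let $w\in W^-(x)$. By (T2) and the recurrence of $x$, there is $t\geq0$ such that $\Phi^{-t}w\in N$. By (i), we also have $\Phi^{-t}w\in W^-(\Phi^{-t}x)\subset\ov O$. Hence $\Phi^{-t}w$ lies in $\ov{O_N}$, and so does $w$. Thus $x\in K(O_N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Say that a forward set $O$ {\em reaches} a circle $\Ga\in\Ess(\Sigma_k)$ if $R_k(O)\cap\Ga\neq\varnothing$. This forces $O\neq\varnothing$. By (i) and (ii), the set $R_k(O)\cap\hS_k$ satisfies the assumptions of Theorem~\ref{thm:section}. Together with (iii), this gives the following rule.

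\begin{itemize}
\item[$(*)$] If $O$ reaches $\Ga\in\Ess(\Sigma_k)$ and $N$ is an open neighborhood of $\Ga$ in $M$, then $[O\cap N]$ reaches every circle $\Ga'\geq\Ga$ of $\Ess(\Sigma_k)$.
\end{itemize}

Note that $[O\cap N]\subset O$, and that the orbit of each point of $[O\cap N]$ meets $N$. Starting with $O_0=M$, we construct forward sets $O_0\supset O_1\supset\dots\supset O_{k_*}$ such that, for $k\geq1$:

\begin{itemize}
\item[$(H_k)$] $O_k$ reaches $\topp\Sigma_k$, and the orbit of each point of $O_k$ meets the $\delta$-neighborhood of every circle of $\Ess(\Sigma_k)$.
\end{itemize}

Any point of $O_{k_*}$ then has a $\delta$-admissible orbit. Suppose that $O_{k-1}$ has been constructed.

\paraga {\em Entering the cylinder.} The set $O_{k-1}$ reaches a circle $\Ga_0\in\Ess(\Sigma_k)$ contained in the $\delta$-neighborhood of $\bott\Sigma_k$. For $k=1$, take $\Ga_0=\bott\Sigma_1$. For $k>1$, the set $V=R_{k-1}(O_{k-1})\cap\hS_{k-1}$ is open and invariant under the return map. It meets the minimal circle $\topp\Sigma_{k-1}$, and hence contains it. Our claim now follows from (C) and (ii).

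\paraga {\em Choosing finitely many targets.} By compactness, there is $\eps\in\,]0,\delta/2[$ such that each point of $\Ga_0$ is joined to $\bott\Sigma_k$ by a path in $\hS_k$ of length less than $\delta-\eps$. Such a path meets every circle $\Ga\leq\Ga_0$ of $\Ess(\Sigma_k)$. So a point which is $\eps$-close to $\Ga_0$ is $\delta$-close to all these circles.

The compact subsets of $\Sigma_k$ form a totally bounded space for the Hausdorff distance. By Lemma~\ref{lem:disjoint}, we can therefore choose circles
\[
\Ga_0<\Ga_1<\dots<\Ga_n=\topp\Sigma_k\qquad(n\geq0)
\]
in $\Ess(\Sigma_k)$ such that every circle $\Ga\geq\Ga_0$ of $\Ess(\Sigma_k)$ is within Hausdorff distance $\eps$ of one of them. Let $N_j$ be the open $\eps$-neighborhood of $\Ga_j$ in $M$. An orbit which meets $N_0,\dots,N_n$ meets the $\delta$-neighborhood of every circle of $\Ess(\Sigma_k)$.

\paraga {\em Visiting the targets.} Set $Q_0=O_{k-1}$ and $Q_{j+1}=[Q_j\cap N_j]$ for $0\leq j\leq n$. By $(*)$ and induction on $j$, the set $Q_{j+1}$ reaches $\Ga_j,\dots,\Ga_n$. The orbit of each point of $Q_{n+1}$ meets all the sets $N_j$. Hence $O_k=Q_{n+1}$ satisfies $(H_k)$, and Theorem~\ref{thm:main} is proved.\qed

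\appendix

\section{A proof of the Birkhoff theorem for tilt maps}\label{app}

We follow the point of view of Le Calvez \cite{LC23}, who bases the Birkhoff theory on the angle of a pair of points. Lemma~\ref{lem:chord} is a form of the sharpened Rolle theorem of Ostrowski and Hopf \cite{Os,Ho}; see also \cite{Fl} for its dynamical counterpart. No novelty is claimed for this appendix.

\paraga {\em Chords of a simple arc.}

\begin{lemma}\label{lem:chord}
Let $\gamma:[0,1]\to\R^2$ be an injective $C^1$ immersion. For $s\leq t$, let $\beta(s,t)$ be a continuous determination of the angle of $\gamma(t)-\gamma(s)$, this vector being replaced by $\gamma'(s)$ when $s=t$. If $\beta(s,s)<0$ for all $s$, then $\beta<0$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, choose $(s,t)$ with $\beta(s,t)\geq0$ and $t-s$ minimal. Then $s<t$, $\beta(s,t)=0$, and $\beta<0$ for all other pairs in $[s,t]$. So $q=\gamma(t)$ lies vertically above $p=\gamma(s)$. Let $Z$ be the set of $w\in\,]s,t[$ such that $\gamma(w)$ lies on the open segment $]p,q[$.

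The function $w\mapsto\beta(s,w)-\beta(w,t)$ is negative at $s$ and positive at $t$, and its zeros belong to $Z$. Thus $Z\neq\varnothing$. For $w\in Z$, both $\beta(s,w)$ and $\beta(w,t)$ are negative multiples of $2\pi$, so $Z$ does not accumulate at $s$ or $t$. Let $u=\min Z$ and $v=\max Z$. Close the arcs $\gamma([s,u])$ and $\gamma([v,t])$ by vertical segments, to obtain loops $L$ and $L'$.

The winding number of $L$ around $q$ is $\beta(u,t)/2\pi\neq0$. The arc $\gamma(]v,t])$ contains $q$ and misses $L$, so $L$ winds around each of its points. In the same way, $L'$ winds around each point of $\gamma([s,u[)$. A highest point of $L\cup L'$ lies on one of these two arcs, because the rest of $L\cup L'$ lies on $]p,q[$. This is a contradiction, since a loop which winds around a point passes above it.
\end{proof}

\paraga {\em The action of a tilt map on angles.}
After conjugating by $\theta\mapsto-\theta$ if necessary, we may assume that $\ph$ tilts to the right. Let $f$ be a lift of $\ph$ to the strip $\tA=\R\times[\widehat a,\widehat b]$, and let $e_\alpha$ be the unit vector of angle $\alpha$. The space
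\[
\jD=\big\{(z,\rho,\alpha)\in\tA\times[0,+\infty[\,\times\R\ \big|\ z+\rho e_\alpha\in\tA\big\}
\]
is contractible, as one sees by shrinking $\rho$. On $\jD$, the vector
\[
\xi=\frac{f(z+\rho e_\alpha)-f(z)}{\rho}\quad(\rho>0),\qquad \xi=Df(z)e_\alpha\quad(\rho=0)
\]
is continuous and nonzero. Let $\beta(z,\rho,\alpha)$ be the continuous determination of its angle such that $|\beta|\leq\pi/2$ when $z$ is on the lower boundary and $|\alpha|\leq\pi/2$. The map $F(z,\rho,\alpha)=(f(z),\rho|\xi|,\beta)$ is a homeomorphism of $\jD$, whose inverse is obtained in the same way from $f^{-1}$. We claim that
\begin{equation}\label{eq:mono}
\alpha\leq k\pi\ \Longrightarrow\ \beta<k\pi\qquad(k\in\Z).
\end{equation}

The tilt condition reads $\beta(z,0,0)<0$. Lemma~\ref{lem:chord}, applied to the images of the verticals, gives $\beta<0$ on $\{\alpha=0\}$. Reversing a chord gives
\[
\beta(z+\rho e_\alpha,\rho,\alpha+\pi)=\beta(z,\rho,\alpha)+\pi;
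\]
this holds for $\rho=0$ because $Df$ preserves the orientation, and then for all $\rho$ by continuity. Hence $\beta<k\pi$ on $\{\alpha=k\pi\}$. The set $\{\beta\geq k\pi\}=F^{-1}(\{\alpha\geq k\pi\})$ is connected, misses $\{\alpha=k\pi\}$, and contains points with $\alpha$ arbitrarily large. It therefore lies in $\{\alpha>k\pi\}$, which proves \eqref{eq:mono}.

The sets $\{|\alpha\pm\pi|\leq\pi/4\}$ and their preimages by $F$ are compact modulo integer translations. So \eqref{eq:mono} yields $\eps\in\,]0,\pi/4[$ such that
\begin{equation}\label{eq:unif}
\alpha\leq-\pi+\eps\ \Longrightarrow\ \beta<-\pi,\qquad\qquad \beta\geq\pi-\eps\ \Longrightarrow\ \alpha>\pi.
\end{equation}

\paraga {\em The angle under which $X$ is seen.}
Let $X$ be as in the Birkhoff theorem, and let $U$ be the component of $\bA\setminus X$ containing the lower boundary. It is open and invariant. Let $\widetilde X$ and $\widetilde U$ be the preimages of these sets in $\tA$; the set $\widetilde U$ is path-connected.

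A loop in $\widetilde U$ winds around no point of $\widetilde X$. Indeed, the points of $\widetilde X$ around which it winds form a compact, relatively open subset of $\widetilde X$ which misses the upper boundary. The projection of this subset is open and closed in the connected set $X$, and hence is empty.

For $(z,x)\in\widetilde U\times\widetilde X$ we can therefore define $\Theta(z,x)$ by following the angle of $x-z'$ as $z'$ moves in $\widetilde U$ from the lower boundary to $z$, starting with the value in $]-\pi/2,\pi/2[$. The function $\Theta$ is continuous and invariant under simultaneous integer translations. Moreover $|\Theta(z,x)|\to\pi/2$ as $x\to\infty$, locally uniformly in $z$. Finally,
\begin{equation}\label{eq:equiv}
\Theta\big(f(z),f(x)\big)=\beta\big(z,|x-z|,\Theta(z,x)\big),
\end{equation}
since both sides are continuous determinations of the same angle, and they agree when $z$ is on the lower boundary.

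\paraga {\em End of the proof.}
Let $P\subset U$ be the projection of the set of $z\in\widetilde U$ such that $\Theta(z,x)\leq-\pi+\eps$ for some $x\in\widetilde X$. By the behavior of $\Theta$ at infinity, $P$ is closed in $U$. By \eqref{eq:unif} and \eqref{eq:equiv}, $\ph(P)\subset\Int P$. The open set $\Int P\setminus\ph(P)$ has measure zero, so it is empty. Thus $\ph(P)$ is open and closed in $U$. It misses the lower boundary, so $P=\varnothing$. The same argument, with $\ph^{-1}$ and the second implication of \eqref{eq:unif}, excludes the inequality $\Theta\geq\pi-\eps$. Hence $|\Theta|<\pi-\eps$ everywhere.

For each $z\in\widetilde U$, the downward cone $\{z+\rho e_\alpha\in\tA\mid\rho\geq0,\ |\alpha-\pi|\leq\eps\}$ therefore misses $\widetilde X$. Being connected, it lies in $\widetilde U$. It follows that $U=\{r<g(\theta)\}$ for a function $g:\T\to\,]\widehat a,\widehat b]$ which is Lipschitz with constant $\cot\eps$. The graph $\Ga$ of $g$ is the frontier of $U$, so it is invariant and contained in $X$.\qed

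\end{document}
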